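# Completeness and Locality of the Conserved Quantities of the Extended Camassa–Holm Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** All local conservation laws of the extended Camassa–Holm systems CH$(n,k)$ are determined, for every $n,k\ge1$. The densities may have any order and may involve $x$, $t$ and time derivatives. The Riccati expansions at $\lambda=0$ and $\lambda=\infty$ are shown to give a basis. The $j$-th integral at $\lambda=0$ has a density with at most $r$ time derivatives if and only if $j\le 2k(r+1)+1$, and a closed formula for this density is derived.

## 1 Introduction

The Camassa–Holm equation (CH) [1]
$$u_t-u_{xxt}+2\omega u_x+3uu_x-2u_xu_{xx}-uu_{xxx}=0\tag{1}$$
has two sequences of integrals of motion [2–5]. One is local in $u-u_{xx}$. The other starts with the mass and the two Hamiltonians, and its later members are usually written with $(1\pm\partial_x)^{-1}$.

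Ivanov [6] extended (1) by means of a Lax pair with an energy-dependent potential (cf. [7]):
$$\Psi_{xx}=Q\Psi,\qquad \Psi_t=-U\Psi_x+\tfrac12U_x\Psi,\qquad Q=\tfrac14+\sum_{i=1}^n q_i\lambda^i,\qquad U=\sum_{j=0}^k u_j\lambda^{-j}.\tag{2}$$
Denote the total $x$-derivative by $D$ or by a prime. The compatibility condition is
$$Q_t=JU,\qquad J=\tfrac12D^3-2QD-Q'.\tag{3}$$
As in [6, 8], we take $u_k=-\frac12$ and integrate the constraints contained in (3). With $g=-2\lambda^kU$ and arbitrary fixed constants $\omega_i$, they become
$$Qg^2+\tfrac14g'^2-\tfrac12gg''=\omega(\lambda)\pmod{\lambda^{k+1}},\qquad \omega(\lambda)=\tfrac14+\omega_1\lambda+\dots+\omega_k\lambda^k.\tag{4}$$
The system (3), (4) is called CH$(n,k)$ [8]. Three cases will serve as examples.

*Example 1*: $n=k=2$, the system whose integrals are computed in [6].

*Example 2*: $n=2$, $k=1$, the two-component CH system [9].

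*Example 3*: $n=k=1$, equation (1), with $q_1=u-u_{xx}+\omega$.

The integrals in [6] come from the equations
$$P'+P^2=Q,\qquad P_t=L_UP,\qquad\text{where } L_WP=(\tfrac12W'-PW)'.\tag{5}$$
At $\lambda=0$ there is a formal solution $p=\frac12+\sum_{j\ge1}p_j\lambda^j$. At $\lambda=\infty$ the solutions are $P^\pm=\pm S-S'/(2S)$, where
$$S=\lambda^{n/2}\sum_{j\ge0}S_j\lambda^{-j},\qquad S^2=Q+\frac{S''}{2S}-\frac{3S'^2}{4S^2},\qquad S_0=\sqrt{q_n}.$$

Hierarchies of conservation laws for a larger family of systems were later constructed by Bolsinov, Konyaev and Matveev [10]. For CH itself, see also [11, 12]; densities containing time derivatives appear in [11]. These constructions leave open whether other conservation laws exist. The closest classification known to us is that of Euler, Euler and Wolf [13]. They found all first-order integrating factors of CH(2,1) and CH(2,2), and raised the question of higher orders and of the other systems in [8].

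Here we settle the classification for all $n$, $k$ and all orders. A *conserved density* is a smooth function $\rho$ of $x$, $t$ and finitely many derivatives of the fields such that $D_t\rho+D\sigma=0$ on solutions, for some function $\sigma$ of the same kind. Two densities are *equivalent*, written $\equiv$, if they differ on solutions by a total $x$-derivative. Each $p_j$ turns out to be a differential polynomial once time derivatives are allowed.

The results hold on any *box*, as defined in Section 2. Boxes include the whole jet space of the system, the regions $q_n>0$ and $q_n<0$, and arbitrarily small neighbourhoods of any point.

**Theorem 1.** *On a box where $q_n\ne0$, every conserved density of CH$(n,k)$ is equivalent to exactly one finite sum with constant coefficients*
$$\sum_{j\ge1}a_jp_j+\sum_{j\ge0}b_jS_j.\tag{6}$$
*On a box that meets $q_n=0$, the same holds with the second sum omitted.*

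**Theorem 2.** *The density (6) is equivalent to one involving at most $r$ differentiations in $t$ if and only if $a_j=0$ for all $j>2k(r+1)+1$. In particular, the everywhere smooth conserved densities without time derivatives form, up to equivalence, a space of dimension $2k+1$. A basis consists of the coefficients of $\lambda,\dots,\lambda^{2k+1}$ in*
$$Qg+\frac{g'^2+4\omega(\lambda)}{4g}.\tag{7}$$

The proof uses the familiar squared-eigenfunction symmetries. The idea of counting integrals through an action of a subalgebra of a loop algebra on the jet space is due to Feigin and Frenkel [14], who treated Toda equations. Their results are not needed below.

## 2 Generating Functions and Local Coordinates

For any solution $P$ of $P'+P^2=Q$ one has
$$J=\tfrac12(D+2P)D(D-2P),\qquad\text{that is,}\qquad JW=(D+2P)L_WP.\tag{8}$$
A subscript such as $\le0$ on a series selects the indicated powers of the spectral parameter.

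Let $\mathcal E$ be the space with coordinates $x$, $t$, $q_i^{(l)}$ $(1\le i\le n,\ l\ge0)$ and $p_j,\bar p_j$ $(j\ge1)$. Put
$$p=\tfrac12+\sum p_j\lambda^j,\qquad \bar p=-\tfrac12+\sum\bar p_j\lambda^j,\qquad G=\frac1{p-\bar p},\qquad c=2\sqrt{\omega(\lambda)}=1+O(\lambda).$$
Define $D$ on $\mathcal E$ by $Dq_i^{(l)}=q_i^{(l+1)}$, $p'=Q-p^2$ and $\bar p'=Q-\bar p^2$. This gives the standard identities (cf. [15])
$$G'=(p+\bar p)G,\qquad (D-2p)G=-1,\qquad JG=0,\qquad QG^2+\tfrac14G'^2-\tfrac12GG''=\tfrac14.\tag{9}$$
Write $cG=\sum_{j\ge0}g_j\lambda^j$, $\tilde U=-\frac12\lambda^{-k}cG$ and $U=\tilde U_{\le0}$. Define $D_t$ by $D_tq_i^{(l)}=D^lD_tq_i$ and
$$D_tQ=JU,\qquad D_tp=L_Up,\qquad D_t\bar p=L_U\bar p.\tag{10}$$
The right-hand sides are $O(\lambda)$, because $J\tilde U=L_{\tilde U}p=L_{\tilde U}\bar p=0$. Also, $JU$ has degree at most $n$. So the definition makes sense.

**Lemma 1.** *The space $\mathcal E$ is the infinite prolongation of CH$(n,k)$, and $p_j,\bar p_j$ are differential polynomials in the fields. A function can be written with at most $r$ differentiations in $t$ exactly when it is independent of $p_j,\bar p_j$ for $j>k(r+1)$.*

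**Proof.** By (8), $D$ and $D_t$ commute. By (9) and (10), the functions $q_i,u_j$ satisfy (3) and (4). These equations express every derivative of the fields through $q_i^{(l)}$, $D_t^bg_j$ and $D_t^bg_j'$, with $1\le j\le k$ and $b\geq0$. It remains to show that these, with $x$ and $t$, are coordinates on $\mathcal E$.

Since $p,\bar p=(G'\pm1)/(2G)$, the pairs $(p_j,\bar p_j)$ and $(g_j,g_j')$ are related by a triangular polynomial change of variables. Equation (10) gives $G_t=U'G-UG'$. Together with (9), this yields
$$g_{j,t}=\tfrac12g'_{j+k}+\cdots,\qquad g'_{j,t}=\tfrac12g_{j+k}+\cdots .$$
The dots are polynomials in the $q_i^{(l)}$ and in $g_i,g_i'$ with $i<j+k$. By induction, $(D_t^bg_j,D_t^bg_j')$ is, in some order, $2^{-b}(g_{j+bk},g'_{j+bk})$ plus such polynomials of lower index. All the claims follow. ∎

A *box* is a product of open intervals in the coordinates of $\mathcal E$, all but finitely many equal to $\mathbb R$. Fix a box. Let $A$ be the algebra of smooth complex-valued functions on it that depend on finitely many coordinates. Let $A_q$ consist of those independent of all $p_j,\bar p_j$. The symbol $\partial_x$ denotes the explicit partial derivative, which commutes with $D$.

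The $p_j$ are conserved by (10). The series $D_tP^\pm-L_UP^\pm$ is annihilated by $D+2P^\pm$, so it vanishes, as its leading term shows. Hence $S_t=-(US)'$, and the $S_j$ are conserved too.

For $\rho\in A_q$ define the gradient
$$\Gamma[\rho]=\sum_{i=1}^n\frac{\delta\rho}{\delta q_i}\lambda^{-i}.$$
Put $\hat G=1/(2S)$. Then $(D-2P^+)\hat G=-1$ and $J\hat G=0$. Varying the Riccati equation gives $(\hat G\,\delta P^+)'=\hat G\,\delta Q-\delta P^+$, so $\delta S\equiv\hat G\,\delta Q$. Therefore
$$\Gamma[S_j]\ \text{ is the part of }\ \lambda^{j-n/2}\hat G=\tfrac12q_n^{-1/2}\lambda^{j-n}+\cdots\ \text{ with powers }\lambda^{-n},\dots,\lambda^{-1}.\tag{11}$$

We also use the standard fact that $\Gamma[\rho]=0$ implies $\rho\equiv0$. On a box it is proved as follows. The differential of $\rho$ in the $q_i^{(l)}$ is the total derivative of a one-form. That form is closed, since the total derivative is injective on two-forms, and so it is the differential of some $f$. Then $\rho-Df$ depends only on $x,t$, and is exact.

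Throughout, $\kappa$ denotes a function of $t$, or a series whose coefficients are functions of $t$.

**Lemma 2.** *If $f\in A$ and $Df=\kappa q_1$, then $\kappa=0$ and $f$ depends on $t$ only.*

**Proof.** Inspection of the highest derivative shows that $f$ is independent of all $q_i^{(l)}$. For a polynomial $s(\xi)$ of degree at most two, let $M_j^s$ be the vector field
$$p\mapsto\lambda^js(p),\qquad \bar p\mapsto\lambda^js(\bar p).$$
These satisfy the relations of $\mathfrak{sl}_2[\lambda]$, namely $[M_i^a,M_j^b]=M_{i+j}^{a\dot b-\dot ab}$, where a dot means $d/d\xi$. Put $s_0=\frac14-\xi^2$ and $X=\partial_x+M_0^{s_0}$. Then $Df=Xf+\sum q_iM_i^1f$, so $Xf=0$ and $M_1^1f=\kappa$.

The fields $[X,M_1^1]=2M_1^\xi$ and $[X,M_1^\xi]=M_1^{1/4+\xi^2}$ annihilate $f$. Thus every $M_1^sf$ depends on $t$ only. Since $\mathfrak{sl}_2$ is spanned by commutators, $M_j^sf=0$ for all $s$ and all $j\ge2$.

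For $s=(\xi+\frac12)^2$ and $s=(\xi-\frac12)^2$, the field $M_j^s$ equals $\partial/\partial p_j$ and $\partial/\partial\bar p_j$ respectively, plus terms of higher index. By descending induction, $f$ is independent of $p_j,\bar p_j$ for $j\ge2$. Hence $M_1^{s_0}f=0$, and
$$\kappa=2\big(M_1^{s_0}+M_1^{1/4+\xi^2}\big)f=0.$$
Now every $M_1^s$ annihilates $f$, so $f$ is also independent of $p_1,\bar p_1$. Finally, $Xf=0$ gives $\partial_xf=0$. ∎

Since $p_1\equiv q_1\equiv-\bar p_1$, neither $\kappa p_1$ nor $\kappa\bar p_1$ is exact unless $\kappa=0$. For constant $s$, the kernel of $D+s$ consists of the functions $\kappa e^{-sx}$. The lemma also shows that a conservation law is trivial exactly when its density is exact.

## 3 Action of the Squared Eigenfunctions

Let $\mu,\nu$ be further spectral parameters. Let $\mathcal P=A((\nu))/A[[\nu]]$ be the module of polar parts, and define
$$Vf=\sum_{j\ge1}\nu^{-j}\frac{\partial f}{\partial p_j},\qquad \bar Vf=\sum_{j\ge1}\nu^{-j}\frac{\partial f}{\partial\bar p_j}.$$
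In $\mathcal P$ we have
$$VD=(D-2p(\nu))V,\qquad \bar VD=(D-2\bar p(\nu))\bar V.\tag{12}$$

Let $\mathcal N$ be the $A[[\mu,\nu]]$-module of Laurent series in $\mu$ with coefficients in $\mathcal P$. Put
$$E=Vp(\mu)=\sum_{j\ge1}\mu^j\nu^{-j},\qquad\theta=2p(\mu)-2p(\nu).$$
The kernel of multiplication by $\nu-\mu$ on $\mathcal N$ is $A((\mu))E$. Consequently $h(\nu)E=h(\mu)E$ for every power series $h$, and
$$(\nu-\mu)\partial_\mu E=E,\qquad\theta E=0,\qquad\theta\,\partial_\mu E=-2(\partial_\mu p)E.$$
A series is called *$x$-polynomial* if each of its coefficients is a polynomial in $x$.

**Lemma 3.**

*(a) The operators $D+2p(\mu)$ and $D+2\bar p(\mu)$ are injective on $A((\mu))$. On $\mathcal P$, the kernels of $D-2p(\nu)$ and $D-2\bar p(\nu)$ consist of $\kappa e^{x}\nu^{-1}$ and $\kappa e^{-x}\nu^{-1}$ respectively.*

*(b) If $f\in\mathcal N$ and $(D+\theta)f=0$, then $f=\kappa(\mu)E$. The same holds modulo nonnegative powers of $\mu$.*

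*(c) If $(D+\theta)f=hE$ with $h\in A((\mu))$, then $f=\kappa\,\partial_\mu E+f_0E$, where $f_0\in A((\mu))$ and $h=Df_0-2\kappa\,\partial_\mu p$.*

*(d) An operator $D+s+O(\mu,\nu)$ with constant $s\ne0$ is injective on $x$-polynomial Laurent series, polar parts and elements of $\mathcal N$.*

**Proof.** (a) The lowest coefficient of a solution is $\kappa e^{\pm x}$. If the next coefficient is subject to an equation, that equation says that $\kappa p_1$ or $\kappa\bar p_1$ is exact, so $\kappa=0$. The only case with no next equation is a simple pole in $\mathcal P$.

(b) The lowest $\mu$-coefficient of $f$, say that of $\mu^a$, is annihilated by $D+1-2p(\nu)$. By (a) it equals $\kappa\nu^{-1}$. Subtract the solution $\kappa\mu^{a-1}E$ and repeat.

(c) By (b), $(\nu-\mu)f=\kappa E$. Hence $f-\kappa\,\partial_\mu E=f_0E$, and substitution gives $h$.

(d) The lowest coefficient, taken first in $\mu$ and then in $\nu$, has the form $\kappa e^{-sx}$. This is not a polynomial unless $\kappa=0$. ∎

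Introduce a symbol $\varphi$, representing $\Psi(\mu)^2$, with
$$\varphi'=2p(\mu)\varphi,\qquad\varphi_t=U'(\mu)\varphi-U(\mu)\varphi'.$$
By (10), $D$ and $D_t$ commute on $A((\mu))\varphi$. Put $W=\lambda\varphi/(\lambda-\mu)$, expanded in powers of $\lambda/\mu$. Define a derivation $Z:A\to A((\mu))\varphi$ by
$$Zx=Zt=0,\qquad ZQ=JW,\qquad Zq_i^{(l)}=D^lZq_i,\qquad Zp=L_Wp,\qquad Z\bar p=L_W\bar p.$$
Write $Zf=(zf)\varphi$. Since $J\varphi=0$ at $\lambda=\mu$, the explicit formulas are
$$\begin{aligned}zQ(\lambda)&=-\frac{\lambda}{\lambda-\mu}\big[4p(\mu)(Q(\lambda)-Q(\mu))+Q'(\lambda)-Q'(\mu)\big],\\ zP(\lambda)&=\frac{\lambda}{\lambda-\mu}\big[Q(\mu)-Q(\lambda)+(P(\lambda)-p(\mu))^2\big],\qquad P=p,\bar p.\end{aligned}\tag{13}$$
The first is a polynomial in $\lambda$ of degree at most $n$ without constant term, as required. Replacing $p(\mu)$ by $\bar p(\mu)$ defines $\bar z$ in the same way.

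**Lemma 4.** *The derivation $Z$ commutes with $D$ and $D_t$. In particular, $zD=(D+2p(\mu))z$.*

**Proof.** Commutation with $D$ follows from (8). For $P=p,\bar p$, a direct computation gives
$$(ZD_t-D_tZ)P=L_{ZU-H}P,\qquad H=W_t+UW'-U'W.$$
Here
$$H=\frac{\lambda}{\lambda-\mu}\big[(U(\lambda)-U(\mu))\varphi'-(U'(\lambda)-U'(\mu))\varphi\big]$$
contains no positive powers of $\lambda$, while $W_t=O(\lambda)$. So $H=(UW'-U'W)_{\le0}$.

On the other hand, $ZG=GW'-G'W$, whence $ZU=(\tilde UW'-\tilde U'W)_{\le0}=H$. Thus the commutator vanishes on $p$ and $\bar p$. It then vanishes on $Q=p'+p^2$ and its derivatives. ∎

Call $\rho\in A$ *admissible* if there are $\Phi,\bar\Phi\in A((\mu))$ with
$$z\rho=(D+2p(\mu))\Phi,\qquad\bar z\rho=(D+2\bar p(\mu))\bar\Phi.\tag{14}$$
Admissible densities form a module over the functions of $t$, and this module contains $DA$.

**Lemma 5.** *Every conserved density is admissible. For every admissible $\rho$ there are $B,\bar B\in\mathcal P$ with*
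$$V\rho=(D-2p(\nu))B,\qquad\bar V\rho=(D-2\bar p(\nu))\bar B.\tag{15}$$
*If $\rho$ is $x$-polynomial, then $\Phi,\bar\Phi,B,\bar B$ can be taken $x$-polynomial.*

**Proof.** We have $D_t(f\varphi)=\big(f_t+\frac12\mu^{-k}(1+O(\mu))f\big)\varphi$, so $D_t$ is invertible on $A((\mu))\varphi$. Applying $Z$ to the conservation law gives $D_tZ\rho+DZ\sigma=0$. Hence $Z\rho=D(-D_t^{-1}Z\sigma)$, which is the first equation in (14). The second is proved in the same way.

By (13), $\bar z\bar p_j$ and $\bar zq_i^{(l)}$ are regular at $\mu=0$, while $\bar zp_j=-\mu^{-j}G^{-2}$ modulo regular terms. So $V\rho$ is the polar part of $-G^2\bar z\rho$, written in the variable $\nu$. Since $G^2(D+2\bar p)=(D-2p)G^2$, we may take for $B$ the polar part of $-G^2\bar\Phi$. Likewise, $\bar B$ is the polar part of $-G^2\Phi$.

If $\partial_x^N\rho=0$, then $\partial_x^N\Phi=\partial_x^N\bar\Phi=0$ by Lemma 3(a). ∎

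## 4 Completeness of the Conserved Quantities

We first restrict the explicit dependence on $x$, then remove the variables $p_j,\bar p_j$, and finally treat densities in $A_q$.

**Lemma 6.** *Every admissible density is equivalent to an $x$-polynomial one.*

**Proof.** Consider the power series
$$w=\frac{2\nu(p(\nu)-p(\mu))}{\nu-\mu}.$$
The Riccati equation and (13) give $w'+2p(\mu)w=-2zp(\nu)$. Consequently, for any $\Phi\in A((\mu))$ and $B\in\mathcal P$,
$$V(D+2p(\mu))\Phi-(z+w)(D-2p(\nu))B=(D+\theta)(V\Phi-zB-wB)+2\Phi E.\tag{16}$$

The operator $T=Vz-zV-wV$ is a derivation from $A$ to $\mathcal N$. By (13), it acts on $Q,p,\bar p$ as $EY$, where
$$YQ(\lambda)=-4\lambda\frac{Q(\lambda)-Q(\mu)}{\lambda-\mu},\qquad YP(\lambda)=-2\lambda\frac{P(\lambda)-p(\mu)}{\lambda-\mu},\qquad P=p,\bar p.$$
Taking $\Phi=zf$ and $B=Vf$ in (16) gives $TD=(D+\theta)T+2Ez$. Hence $T=EY$ on all of $A$, where $Y:A\to A((\mu))$ is a derivation with $YD=DY+2z$.

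By (9), the derivation $K=G(\mu)z-\frac12Y$ commutes with $D$. It annihilates $x$ and $t$, and
$$\begin{aligned}KQ(\lambda)&=-\frac\lambda{\lambda-\mu}\big[2G'(\mu)(Q(\lambda)-Q(\mu))+G(\mu)(Q'(\lambda)-Q'(\mu))\big],\\ KP(\lambda)&=\frac{\lambda G(\mu)}{\lambda-\mu}\big[Q(\mu)-Q(\lambda)+(P(\lambda)-p(\mu))(P(\lambda)-\bar p(\mu))\big].\end{aligned}$$
Both brackets vanish at $\lambda=\mu$, so $K$ is regular at $\mu=0$. At $\mu=0$ it sends $Q$ to $-Q'$ and $P$ to $-P'$. Thus $K|_{\mu=0}=\partial_x-D$.

Now take $\Phi$ and $B$ from (14) and (15). Then (16) reads
$$(D+\theta)(V\Phi-zB-wB)=(Y\rho-2\Phi)E.$$
By Lemma 3(c), $Y\rho-2\Phi=Df_0-2\kappa\,\partial_\mu p$. Also, $Gz\rho=D(G\Phi)+\Phi$ by (9). Therefore
$$K\rho=D(G\Phi-\tfrac12f_0)+\kappa\,\partial_\mu p.$$
Since $\partial_\mu p=p_1+O(\mu)$ and $K\rho$ is regular, Lemma 2 shows that $\kappa$ has no pole. The constant term gives $\partial_x\rho=\kappa_0q_1+Df$ for some $f\in A$.

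Integrate $f$ with respect to the explicit variable $x$, obtaining $\tilde f$. Then $\rho-\kappa_0xq_1-D\tilde f$ is independent of $x$. ∎

**Lemma 7.** *Every $x$-polynomial admissible density is equivalent to a finite sum $\sum_{j\ge2}a_j(t)p_j+\rho_0$, where $\rho_0\in A_q$ is $x$-polynomial and admissible.*

**Proof.** Let $d$ be the differential in the variables $p_j,\bar p_j$. Let $\mathcal L$ be the Lie derivative along $D$ on forms in these variables. It commutes with $d$, and $\mathcal L\,dP=-2P\,dP$ for $P=p,\bar p$.

Write $B=\sum B_j\nu^{-j}$, and similarly for $\bar B$. Equation (15) says that
$$d\rho=\mathcal L\beta,\qquad\beta=\sum_j(B_j\,dp_j+\bar B_j\,d\bar p_j).$$
Hence $\mathcal L\,d\beta=0$.

Arrange the components of $d\beta$ into generating series, regarded as polar parts in both $\mu$ and $\nu$. The $dp\wedge dp$ series is annihilated by $D-2p(\mu)-2p(\nu)$, so it vanishes by Lemma 3(d). The $d\bar p\wedge d\bar p$ series vanishes for the same reason. The mixed series is
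$$\chi=\sum_{i,j\ge1}\chi_{ij}\mu^{-i}\nu^{-j},\qquad\chi_{ij}=\frac{\partial B_j}{\partial\bar p_i}-\frac{\partial\bar B_i}{\partial p_j},$$
and it satisfies $(D-2\bar p(\mu)-2p(\nu))\chi=0$. By (9), $G(\mu)^{-2}\chi$ is annihilated by $D+\theta$. Lemma 3(b) now gives
$$\chi_{ij}=-[\mu^{-i-j}]\big(a(\mu)G(\mu)^2\big)\tag{17}$$
for a finite sum $a(\mu)=\sum_{j\ge2}a_j(t)\mu^{-j}$. Here $[\mu^{m}]$ extracts a coefficient.

For the density $\sum a_j(t)p_j$, equation (9) shows that $B=-aG$ and $\bar B=0$. Since $\partial G/\partial\bar p_i=\nu^iG^2$, this density has exactly the components (17). After subtracting it, we have $d\beta=0$. The Poincaré lemma gives $\beta=df$ with $f$ polynomial in $x$. Then $d(\rho-Df)=0$, that is, $\rho-Df\in A_q$. ∎

**Lemma 8.** *Every $x$-polynomial admissible $\rho\in A_q$ is equivalent to a finite sum $a_1(t)q_1+\sum_{j\ge0}b_j(t)S_j$. If the box meets $q_n=0$, the terms $S_j$ are absent.*

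**Proof.** Write $\Gamma=\Gamma[\rho]$ in the variable $\mu$. By (13),
$$Zq_i=-\sum_{j\ge i}\mu^{j-i}(2q_j\varphi'+q_j'\varphi).$$
Integrating by parts in (14), we obtain an $x$-polynomial $y\in A((\mu))$ such that
$$(D+2p)y=R,\qquad R=-(J\Gamma)_{\ge0}\in A_q[\mu].\tag{18}$$
By Lemma 3(d), $y$ has no pole. Applying $\bar V$ to (18) and using Lemma 3(d) again shows that $y$ is independent of the $\bar p_j$.

We now apply $V$ three times. First, (18) gives $(D+\theta)Vy=-2yE$. By Lemma 3(c), there is a series $y_1$ with
$$Vy=\kappa\,\partial_\mu E-2y_1E,\qquad y=\kappa\,\partial_\mu p+Dy_1.$$
By Lemma 2, $\kappa$ has no pole.

Second, applying $V$ to the last equation gives $(D-2p(\nu))Vy_1=-2y_1E$. Multiply by $\nu-\mu$ and use Lemma 3(d). It follows that $Vy_1=-FE$ for some $F\in A((\mu))$, and substitution gives
$$y_1=\tfrac12(D-2p(\mu))F.$$

Third, applying $V$ to this identity gives $(D-2p(\mu)-2p(\nu))VF=0$, so $VF=0$.

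The series $y_1$ and $F$ were obtained from $y$ by differentiation in $p_1$, up to terms depending on $t$ and $\mu$ only. They are therefore $x$-polynomial and independent of the $\bar p_j$. Thus $F\in A_q((\mu))$. From (8) and $(D+2p)\partial_\mu p=\partial_\mu Q$ we get
$$JF=R-\kappa\,\partial_\mu Q.$$

The right-hand side has no pole. If $F$ has a pole, its lowest coefficient is annihilated by $D^3-D$, and so is a function $\alpha(t)$. A pole of order at least two would require $(D^3-D)f=2\alpha q_1'$ for some $f\in A_q$. Counting derivatives shows that this forces $\alpha=0$. Hence the polar part of $F$ is $\alpha(t)\mu^{-1}$, possibly with $\alpha=0$.

Put $F+\Gamma=\sum_{j\ge-n}f_j\mu^j$. Its polar part is $\Gamma[\rho+\alpha q_1]$, and $(J(F+\Gamma))_{\ge0}=-\kappa\,\partial_\mu Q$. With $\kappa_j=0$ for $j<0$, the last relation reads
$$\tfrac12(f_j'''-f_j')=\sum_{i=1}^n\big(2q_if'_{j-i}+q_i'f_{j-i}-i\kappa_{j-i+1}q_i\big),\qquad j\ge0.\tag{19}$$

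Suppose that $f_j$ has differential order $l\ge0$ in the $q_i$. The left-hand side then has order $l+3$, so one of $f_{j-1},\dots,f_{j-n}$ has order at least $l+2$. The orders therefore decrease, and $f_j$ depends only on $x,t$ for all large $j$. Comparing the coefficients of $q_i'$ and $q_i$ in (19) now shows that $f_j=\kappa_j=0$ for large $j$.

Choose $m\ge-n$ such that $f_j=0$ for $j>m$ and $\kappa_j=0$ for $j>m+1$. Where $q_n\ne0$, equation (19) with $j=m+n$ becomes
$$2(\sqrt{q_n}\,f_m)'=n\kappa_{m+1}\sqrt{q_n}.$$
The gradient of $\sqrt{q_n}$ is nonzero, so $\kappa_{m+1}=0$ and $f_m=b(t)/(2\sqrt{q_n})$.

If the box meets $q_n=0$, smoothness forces $f_m=0$. Otherwise, subtract $b\,(\mu^{m+n/2}\hat G)_{\ge-n}$ from $\sum f_j\mu^j$. This preserves (19), because $J\hat G=0$, and it removes $f_m$. By (11), it changes the polar part by $\Gamma[bS_{m+n}]$.

In either case $m$ can be lowered by one. After finitely many steps nothing remains, so $\Gamma[\rho+\alpha q_1-\sum b_jS_j]=0$. ∎

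**Proof of Theorem 1.** By Lemmas 5–8 and $q_1\equiv p_1$, every conserved density is equivalent to a sum (6) whose coefficients are functions of $t$.

Suppose that such a sum equals $Df$. By Lemma 2, $\partial_xf$ depends on $t$ only, so $f$ is $x$-polynomial. Lemma 3(d) gives $\beta=df$ for the form $\beta$ of Lemma 7. Hence $\chi=0$, and (17) gives $a_j=0$ for $j\ge2$.

What remains is $a_1q_1+\sum b_jS_j=D(f+a_1p_1)$. By (12) and Lemma 3(d), $f+a_1p_1\in A_q$, so the left-hand side has zero gradient. By (11), the series
$$\Big(\sum_jb_j\mu^{j-n/2}\hat G\Big)_{\ge-n}$$
has polar part $-a_1\mu^{-1}$. It also satisfies (19) with $\kappa=0$. The order count following (19) shows that none of its coefficients depends on the $q_i^{(l)}$. But its top coefficient is $b_j/(2\sqrt{q_n})$, where $j$ is the largest index present. Thus all $b_j$ vanish, and then $a_1=0$. This proves uniqueness.

Finally, if (6) is conserved, then $\sum(da_j/dt)p_j+\sum(db_j/dt)S_j\equiv0$. By uniqueness, the coefficients are constant. ∎

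## 5 Computation of the Local Densities

**Proof of Theorem 2.** Put $N=k(r+1)$. By Lemma 1, we must decide when (6) has an equivalent density that is independent of $p_j,\bar p_j$ for $j>N$.

Suppose that $\rho$ is such a density, differing from (6) by $Df$. Put $a=\sum a_j\nu^{-j}$. Then (15) holds with $B=-aG+Vf$ and $\bar B=\bar Vf$. The terms in $f$ cancel from $\chi_{ij}$, so (17) holds as well.

The pole of $V\rho$ has order at most $N$. Hence $D-2p(\nu)$ annihilates $\nu^NB$ in $\mathcal P$. By Lemma 3(a), $B_j$ depends only on $x,t$ for $j>N$, and the same is true of $\bar B_j$. Therefore $\chi_{ij}=0$ whenever $i,j>N$.

Let $M$ be the largest index with $a_M\ne0$. If $M\ge2N+2$, then (17) gives $\chi_{N+1,M-N-1}=-a_M\ne0$, a contradiction. So $M\le2N+1$.

For the converse we use a stationarity argument, as in Wigner's $2N+1$ rule of perturbation theory. Put
$$\mathcal H[h]=Qh+\frac{h'^2+1}{4h}.$$
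By (9),
$$\mathcal H[G]=\tfrac12G''+\frac1{2G}\equiv p,\qquad Q-\frac{G'^2+1}{4G^2}=\Big(\frac{G'}{2G}\Big)'.$$
For $\eta=O(\lambda^{N+1})$, the second identity gives
$$\mathcal H[G+\eta]=\mathcal H[G]+\Big(\frac{G'\eta}{2G}\Big)'+O(\lambda^{2N+2}).$$
Choose $G+\eta=g_{[N]}/c$, where $g_{[N]}=1+g_1\lambda+\dots+g_N\lambda^N$. Then
$$c\,p\equiv Qg_{[N]}+\frac{g_{[N]}'^2+4\omega(\lambda)}{4g_{[N]}}\pmod{\lambda^{2N+2}}.\tag{20}$$
The series $c$ is invertible and has constant coefficients. So (20) supplies the required densities for $p_1,\dots,p_{2N+1}$. The $S_j$ already belong to $A_q$.

For $r=0$ we have $g_{[k]}=g$, and (20) becomes (7). The dimension count follows from Theorem 1, applied to the whole jet space. ∎

In Example 1, the first four integrals $\int p_j\,dx$ were reduced to local form in [6], and the higher ones were described as generally nonlocal. Theorem 2 shows that the fifth also has a density without time derivatives, and that no later one does. For $\omega_1=\omega_2=0$, formula (7) gives
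$$p_5\equiv8u_1^5+16u_0u_1^3+6u_0^2u_1+8(u_1^3+u_0u_1)u_{1,x}^2+4(2u_1^2+u_0)u_{0,x}u_{1,x}+2u_1u_{0,x}^2.$$

In Example 2, the conserved densities without time derivatives are spanned, up to equivalence, by the $S_j$ and $p_1,p_2,p_3$.

For CH (Example 3) we have $g=1-2u\lambda$, and the three coefficients of (7) are equivalent to
$$u,\qquad-(u^2+u_x^2),\qquad2(u^3+uu_x^2+2\omega u^2).$$
These give the mass and the two Hamiltonians. Each further time derivative admits exactly two more integrals. For instance, when $\omega=0$, densities for $p_4$ and $p_5$ follow from (20) with
$$g_{[2]}=1-2u\lambda+(6u^2-2u_x^2-4uu_{xx}-4u_{xt})\lambda^2,$$
and the time derivatives cannot be removed from either of them.

## References

1. R. Camassa and D. D. Holm, Phys. Rev. Lett. **71** (1993), 1661.
2. M. Fisher and J. Schiff, Phys. Lett. A **259** (1999), 371.
3. E. G. Reyes, Lett. Math. Phys. **59** (2002), 117.
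4. J. Lenells, J. Phys. A **38** (2005), 869.
5. P. Casati, P. Lorenzoni, G. Ortenzi and M. Pedroni, J. Math. Phys. **46** (2005), 042704.
6. R. I. Ivanov, *Extended Camassa–Holm hierarchy and conserved quantities*, Z. Naturforsch. **61a** (2006), 133.
7. M. Antonowicz and A. P. Fordy, Commun. Math. Phys. **124** (1989), 465.
8. D. D. Holm and R. I. Ivanov, J. Phys. A **43** (2010), 492001.
9. M. Chen, S.-Q. Liu and Y. Zhang, Lett. Math. Phys. **75** (2006), 1.
10. A. V. Bolsinov, A. Yu. Konyaev and V. S. Matveev, *Applications of Nijenhuis geometry IV*, arXiv:2206.12942.
11. V. Golovko, P. Kersten, I. Krasil'shchik and A. Verbovetsky, *On integrability of the Camassa–Holm equation and its invariants*, arXiv:0812.4681.
12. A. G. Rasin and J. Schiff, *Bäcklund transformations for the Camassa–Holm equation*, arXiv:1508.05636.
13. M. Euler, N. Euler and T. Wolf, *The two-component Camassa–Holm equations CH(2,1) and CH(2,2): first-order integrating factors and conservation laws*, arXiv:1204.3738.
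14. B. Feigin and E. Frenkel, *Kac–Moody groups and integrability of soliton equations*, arXiv:hep-th/9311171.
15. I. M. Gelfand and L. A. Dikii, Russian Math. Surveys **30**:5 (1975), 77.
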